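# Optimal Bounds on the Coupling Strengths for Stability of Equilibrium Points in Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truccolo, Rangarajan, Chen and Ding used Gershgorin discs to bound the individual coupling strengths of a neural network so that its equilibrium stays stable. Discs ignore the fact that the couplings are real. We determine the closed convex hull of the nonreal eigenvalues of all real $N\times N$ matrices with entries at most $1/N$ in modulus. For arbitrary node dynamics this gives a bound on the couplings that is within a factor $1.111$ of the optimal one, and is optimal when the stability zone is convex. For both excitatory-inhibitory models of Truccolo et al. we obtain the optimal bound for all parameter values, without assuming symmetric coupling.

## 1 Introduction

The networks studied here consist of $N$ identical nodes with states $\mathbf x^j\in\mathbb R^M$,

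$$\dot{\mathbf x}^j=\mathbf F(\mathbf x^j)+\sum_{k=1}^N G_{jk}\mathbf H(\mathbf x^k),\tag{1}$$

where $\mathbf G=[G_{jk}]$ is real and $\mathbf F(\mathbf 0)=\mathbf H(\mathbf 0)=\mathbf 0$. An equilibrium is called *stable* if all eigenvalues of its Jacobian have negative real parts. The origin is assumed stable for an isolated node.

Learning changes $\mathbf G$, and a simple way to protect the resting state is to clip each weight at a fixed level. We ask for the highest safe level. Let $c^*$ be the supremum of all $c$ such that the origin is stable for every $N$ and every real $\mathbf G$ with $|G_{jk}|\le c/N$.

Truccolo et al. [1] combined the master stability reduction [2] with Gershgorin's theorem; see also [3]. Their test gives $c^*\ge r$, where $r$ is the radius of the largest disc about $0$ in the stability zone. For a model with $M=2$ they stated an explicit bound on the individual weights. For a model with $M=4$ their analytical bound requires symmetric coupling. Later work gave algebraic tests for stability zones [4] and exact stability radii for complex couplings [5]. For complex couplings $r$ is optimal, so any improvement has to use the reality of $\mathbf G$.

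Three estimates are available for a nonreal eigenvalue $\lambda$ of a real matrix with $|G_{jk}|\le1/N$:

- Schur's inequality [6] gives $|\lambda|\le1/\sqrt2$.
- Pick's inequality [7] gives $|\mathrm{Im}\,\lambda|<2/\pi$.
- The value $4/3$ of the maximal two-dimensional projection constant [8, 9], applied to the symmetric part of $\mathbf G$, gives $|\mathrm{Re}\,\lambda|\le2/3$.

The link between projection constants and eigenvalues was recently developed for symmetric matrices by Sivashankar, Tang and Wakhare [10]. Paulin [11] determined the possible pairs of eigenvalues of symmetric matrices with bounded entries.

In this paper we find the sharp bound on a nonreal eigenvalue in every direction of the complex plane. It contains the three estimates above. We then use it to determine $c^*$ for both models of [1].

## 2 Theory

The argument has three steps, the first of which is that of [1, 2].

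*Step 1.* The Jacobian of (1) at the origin is $I\otimes D\mathbf F+\mathbf G\otimes D\mathbf H$. Triangularizing $\mathbf G$ shows that the origin is stable exactly when all eigenvalues of $\mathbf G$ lie in the stability zone

$$\Omega=\{\lambda\in\mathbb C:\ \text{all eigenvalues of }D\mathbf F+\lambda D\mathbf H\text{ have negative real parts}\}.$$

Let $\Gamma$ be the set of $\lambda$ for which $D\mathbf F+\lambda D\mathbf H$ has an eigenvalue on the imaginary axis. By continuity, a connected set that contains $0$ and misses $\Gamma$ lies in $\Omega$. We write $\lambda=\lambda_R+i\lambda_I$.

*Step 2.* Next we locate the eigenvalues of $\mathbf G$. Call a real matrix *$c$-bounded* if there are positive numbers $\rho_j,\rho_j'$ with

$$|G_{jk}|\le\rho_j\rho'_k,\qquad\sum_j\rho_j\rho'_j\le c.$$

This includes the case $|G_{jk}|\le c/N$, and also allows different limits at different nodes.

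For $n\ge1$ put

$$R_n=\Big\{\frac1n\sum_{j=0}^{n-1}\epsilon_je^{i\pi j/n}:\ -1\le\epsilon_j\le1\Big\}.$$

Then $R_1=[-1,1]$. For $n\ge2$, $R_n$ is a regular $2n$-gon with inradius $\frac1n\cot\frac{\pi}{2n}$, which increases to $2/\pi$.

Every point of $R_n$ is an eigenvalue of a matrix with $|G_{jk}|\le1/N$ whenever $n$ divides $N$. Indeed, let $Z$ be the $n\times n$ cyclic shift with its corner entry changed to $-1$. It has the eigenvalue $e^{i\pi/n}$, and $Z^0,\dots,Z^{n-1}$ have disjoint supports. Take $\frac1N\sum_j\epsilon_jZ^j$ and replace each entry by a constant block of size $N/n$.

We need the points

$$\tfrac23\in R_3,\qquad W=\frac{1+\sqrt2+i}{4}\in R_4,\qquad P_n=\frac1n\Big(1+i\cot\frac{\pi}{2n}\Big)\in R_n.$$

They correspond to $\epsilon=(1,1,-1)$, $(1,1,1,-1)$ and $(1,\dots,1)$. Let $\mathcal C$ be the closed convex hull of

$$\tfrac23,\ W,\ P_2,\ P_3,\ P_4,\ \dots\tag{2}$$

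and their reflections in the two axes.

**Theorem 1.** *If $\mathbf G$ is $c$-bounded, its real eigenvalues lie in $[-c,c]$ and its nonreal eigenvalues lie in $c\,\mathcal C$. Moreover, $\mathcal C$ is exactly the closed convex hull of the nonreal eigenvalues of all real matrices, of all orders $N$, with $|G_{jk}|\le1/N$.*

*Proof.* Take $c=1$. After conjugation by $\mathrm{diag}\big(\sqrt{\rho_j/\rho_j'}\big)$ we have

$$|G_{jk}|\le t_jt_k,\qquad t_j>0,\qquad\sum_jt_j^2\le1.\tag{3}$$

Hence $\|\mathbf G\|_2\le1$, which settles the real eigenvalues. Appendix I shows that a nonreal eigenvalue satisfies

$$|\lambda_R|+\big(\tfrac53-\sqrt2\big)|\lambda_I|\le\tfrac23,\tag{4}$$

$$|\lambda_R|+(\sqrt2-1)|\lambda_I|\le\tfrac1{\sqrt2},\tag{5}$$

$$\varepsilon|\lambda_R|+|\lambda_I|\le h(\varepsilon):=\sup_{n\ge1}\frac{\varepsilon+\cot(\pi/2n)}{n}\qquad(0<\varepsilon\le1).\tag{6}$$

In (6) the term $n=1$ never exceeds the term $n=2$, and $h(1)=1$.

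Equality holds in (4) at $\frac23$ and $W$, in (5) at $W$ and $P_2$, and in (6) with $\varepsilon=1$ at $P_2$. Take convex combinations of consecutive inequalities, and use (4) alone for $\tau\le\frac53-\sqrt2$. For every $\tau\in[0,1]$ this bounds $|\lambda_R|+\tau|\lambda_I|$ by its value at one of $\frac23,W,P_2$. The remaining directions are covered by (6). Thus no line separates $\lambda$ from $\mathcal C$, and $\lambda\in\mathcal C$.

Conversely, each point in (2) lies in some $R_n$ with $n\ge2$, and so is a limit of nonreal eigenvalues. The same holds for the reflections. ∎

Checking the points (2) shows that $\mathcal C$ lies in the disc $|\lambda|\le1/\sqrt2$ and in the octagon

$$\mathcal O=\Big\{2|\lambda_R|+|\lambda_I|\le\tfrac32,\quad|\lambda_R|+2|\lambda_I|\le\tfrac32\Big\}.\tag{7}$$

For $n\ge5$, the check of (7) needs only $\mathrm{Re}\,P_n\le\frac15$ and $\mathrm{Im}\,P_n<2/\pi$.

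*Step 3.* Finally we compare these sets with the stability zone. Define

$$c_0=\sup\{c:\ c\,\mathcal C\cup[-c,c]\subset\Omega\}.$$

**Theorem 2.** *The origin is stable for every $c$-bounded $\mathbf G$ with $c<c_0$, and*

$$r\le c_0\le c^*\le\frac{\pi}{2\sqrt2}\,c_0.$$

*If $\Omega$ is convex, or if some $c_0R_n$ is not contained in $\Omega$, then $c^*=c_0$.*

*Proof.* The first assertion and $r\le c_0\le c^*$ follow from Theorem 1.

If $c<c^*$, then $\Omega$ contains every $cR_n$. It therefore contains $[-c,c]$ and the open disc of radius $2c/\pi$. This disc contains $c'\mathcal C$ for all $c'<2\sqrt2\,c/\pi$, which gives the upper bound.

If $\Omega$ is convex, it also contains the convex hull of the sets $cR_n$. Hence it contains the interior of $c\,\mathcal C$, and $c_0\ge c$.

If $c_0R_n\not\subset\Omega$, the matrices of Step 2 show that $c^*\le c_0$. ∎

## 3 Examples

### 3.1 Convex stability zones

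For $M=1$ the zone is a half-plane, and $c^*=r$. The situation changes for a damped resonator $\ddot x+2\zeta\dot x+x=0$ coupled through $x$. Its zone is the convex set $\lambda_R+\lambda_I^2/(4\zeta^2)<1$.

The points $\frac23$ and $W$ lie in the triangle with vertices $0$, $P_1=1$ and $P_2$. Theorem 2 therefore gives $c^*=\inf_{n\ge1}c_n$, where $c_n$ is the positive root of

$$\frac cn+\Big(\frac{c\cot(\pi/2n)}{2\zeta n}\Big)^2=1.$$

As $\zeta\to0$ we get $c^*\sim\pi\zeta$, whereas $r\le2\zeta$.

### 3.2 The oscillator model with $M=2$

The first model of [1], without input, is

$$\dot x_n+ax_n=-k_{ei}Q(y_n)+\frac1N\sum_{p=1}^Nc_{np}Q(x_p),\qquad\dot y_n+by_n=k_{ie}Q(x_n).$$

Here $a,b,k_{ei},k_{ie}>0$, $Q(0)=0$, $Q'(0)=1$ and $G_{np}=c_{np}/N$. Put $K=k_{ie}k_{ei}$. The bound on individual couplings stated in [1] is $|c_{np}|<a$.

**Theorem 3.** *Let $\kappa=a+\min(b,K/b)$. The origin is stable for every $c$-bounded $\mathbf G$ with $c<\kappa$, and in particular whenever*

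$$|c_{np}|<\kappa\quad\text{for all }n,p.$$

*For every $N$ it is not stable when all $c_{np}=\kappa$. Thus $c^*=\kappa$.*

*Proof.* The characteristic polynomial of $D\mathbf F+\lambda D\mathbf H$ is $(\alpha+a-\lambda)(\alpha+b)+K$. Setting $\alpha=i\omega$ and $\xi=Kb/(b^2+\omega^2)\in(0,K/b]$, we find that $\Gamma$ is given by

$$\lambda_R=a+\xi,\qquad\lambda_I^2=\frac{(b-\xi)^2(K/b-\xi)}{\xi}.$$

Let $\ell=\min(b,K/b)$. If $\xi\ge\ell$, then $\lambda_R\ge\kappa$. If $\xi=\ell v$ with $0<v<1$, then $\lambda_I^2\ge\ell^2(1-v)^3/v>0$. The identity

$$(1-v)^3-v\big(\tfrac32-2v\big)^2=\big(v-\tfrac12\big)^2(4-5v)$$

gives $|\lambda_I|\ge\ell(\frac32-2v)$ for $v\le\frac34$, and this inequality is trivial for larger $v$. Hence

$$2\lambda_R+|\lambda_I|\ge2a+\tfrac32\ell\ge\tfrac32\kappa.$$

So for $c<\kappa$ the connected set $c\,\mathcal O\cup[-c,c]$ misses $\Gamma$, and Theorem 1 gives stability. When all $c_{np}=\kappa$, the matrix $\mathbf G$ has the eigenvalue $\kappa$, which is the point $\xi=\ell$ of $\Gamma$. ∎

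The ratio $\kappa/a$ can be arbitrarily large. The three estimates quoted in the Introduction do not imply Theorem 3. For $K=b^2$ and $a\to0$, the point of $\Gamma$ nearest the origin tends to approximately $(0.577+0.362\,i)\kappa$, and all three allow such an eigenvalue with $c<\kappa$. In this limit $r/\kappa\to(2\sqrt3-3)^{1/2}\approx0.68$.

### 3.3 The oscillator model with $M=4$

The second model of [1] is

$$\ddot x_n+(a+b)\dot x_n+abx_n=-k_{ei}Q(y_n)+\frac1N\sum_{p=1}^Nc_{np}Q(x_p),$$

$$\ddot y_n+(a+b)\dot y_n+aby_n=k_{ie}Q(x_n).$$

Put $A=ab$ and $\sigma=(a+b)^2\ge4A$. An isolated node is stable when $K<A\sigma$ [1], which we assume.

The characteristic polynomial is $p^2-\lambda p+K$, with $p=(\alpha+a)(\alpha+b)$. Setting $\alpha=i\sqrt u$ shows that $\Gamma$ consists of the curve

$$\lambda(u)=p+\frac Kp,\qquad p=A-u+i\sqrt{\sigma u},\qquad u\ge0,$$

and its conjugate. Let $m(u)=|p|^2=(A-u)^2+\sigma u$ and $k=K/m(u)$. Then

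$$\lambda_R=(A-u)(1+k),\qquad\lambda_I=\sqrt{\sigma u}\,(1-k).\tag{8}$$

The function $m$ increases strictly, with $m(0)=A^2$ and $m(A)=A\sigma>K$. Let $u_0=0$ if $K\le A^2$, and otherwise define $u_0\in(0,A)$ by $m(u_0)=K$. By (8), $\lambda_R$ decreases strictly to $0$ on $[0,A]$, and $\lambda_I$ increases strictly from $0$ on $[u_0,\infty)$. So there is a unique $u_1\in(u_0,A)$ with $\lambda_R(u_1)=\lambda_I(u_1)$. Define

$$\kappa=\lambda(u_0)=\begin{cases}A+K/A,&K\le A^2,\\[2pt]2(A-u_0)=(a+b)^2-\sqrt{(a^2-b^2)^2+4K},&K>A^2,\end{cases}\qquad\kappa'=2\lambda_R(u_1).$$

The number $\kappa$ is the bound obtained in [1] for symmetric coupling.

**Theorem 4.** *(i) The origin is stable for every $c$-bounded $\mathbf G$ with $c<\min(\kappa,\kappa')$, and in particular whenever*

$$|c_{np}|<\min(\kappa,\kappa')\quad\text{for all }n,p.$$

*This bound is optimal for every even $N$. Thus $c^*=\min(\kappa,\kappa')$.*

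*(ii) For excitatory couplings, symmetric or not, the origin is stable whenever $0\le c_{np}<\kappa$ for all $n,p$. This bound is optimal for every $N$.*

*Proof.* (i) Let $c<\min(\kappa,\kappa')$. For $u\le u_0$ we have $\lambda_R\ge\kappa$, and for $u>u_0$ we have $\lambda_I>0$. Appendix II shows that

$$2\lambda_R+\lambda_I\ge\tfrac32\min(\kappa,\kappa')\qquad(u_0\le u\le u_1),\tag{9}$$

$$|\lambda_R|+2\lambda_I\ge\tfrac32\kappa'\qquad(u\ge u_1).\tag{10}$$

Hence $c\,\mathcal O\cup[-c,c]$ misses $\Gamma$, and Theorem 1 gives stability.

For optimality, take $[c_{np}]$ to be one of

$$\kappa\begin{pmatrix}J&J\\J&J\end{pmatrix},\qquad\kappa'\begin{pmatrix}J&J\\-J&J\end{pmatrix},\tag{11}$$

where $J$ is the all-ones matrix of order $N/2$. Then $\mathbf G$ has the eigenvalue $\kappa=\lambda(u_0)$ or $\kappa'(1+i)/2=\lambda(u_1)$, respectively. Both lie on $\Gamma$.

(ii) Let $0\le G_{np}\le c/N$ with $c<\kappa$. Real eigenvalues lie in $[-c,c]$, which misses $\Gamma$. Appendix III shows that nonreal eigenvalues have modulus at most $0.42\,c$, while $|\lambda|\ge\kappa/2.1>0.47\,\kappa$ on $\Gamma$. So all eigenvalues lie in $\Omega$. Taking all $c_{np}=\kappa$ shows optimality. ∎

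Stability for all weights up to a given level is thus decided by just the two patterns in (11), and the second cannot be omitted. For the parameters used in [1] ($a=0.22$, $b=0.72$, $k_{ie}=0.1$, $k_{ei}=0.4$), the formulas give $\kappa\approx0.266$, $u_1\approx0.078$ and $\kappa'\approx0.246$. The symmetric bound therefore fails for general signed couplings, and $c^*\approx0.246$. The Gershgorin test certifies at most $r\le|\lambda(u_1)|=\kappa'/\sqrt2\approx0.174$.

## 4 Conclusions

We have replaced the Gershgorin disc by a real segment together with the smallest closed convex set containing all possible nonreal eigenvalues. The resulting constraint is still a limit on each weight separately, so a learning rule can enforce it by clipping.

The constraint is optimal for convex stability zones and for both oscillator models of [1]. In the model with $M=2$, asymmetry costs nothing. In the model with $M=4$, it costs nothing for excitatory couplings, and for signed couplings it adds one explicit threshold.

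For other nonconvex zones a gap of at most a factor $\pi/(2\sqrt2)<1.111$ may remain. Closing it in general would require the eigenvalue set itself, which we have not determined. As in [1], the results concern local stability and identical nodes.

## Appendix I

Here we prove (4)–(6) under assumption (3). We use the identity $\frac12(|s+t|+|s-t|)=\max(|s|,|t|)$ for real $s,t$.

### A. Inequalities (4) and (5)

The method is to majorize a kernel by a polynomial with sign conditions on its coefficients. For projection constants this idea goes back to König and Tomczak-Jaegermann [12], and a complete version is in [10]. The kernel and the majorants below are adapted to nonreal eigenvalues.

Let the columns of the $N\times2$ matrix $U$ be an orthonormal basis of the real invariant plane belonging to $\lambda$ and $\bar\lambda$. Then $B=U^T\mathbf GU$ has eigenvalues $\lambda,\bar\lambda$, so

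$$\lambda_R=\tfrac12(B_{11}+B_{22}),\qquad\lambda_I^2=\det B-\lambda_R^2\le\tfrac14(B_{21}-B_{12})^2.$$

Write $U_{j1}+iU_{j2}=\sqrt2\,r_je^{i\theta_j}$ with $r_j\ge0$. Orthonormality means that $\sum r_j^2=1$ and $\sum r_j^2e^{2i\theta_j}=0$. Put $\theta_{jk}=\theta_j-\theta_k$ and $w_j=t_jr_j$. For $\tau\ge0$ and a suitable fixed choice of signs,

$$|\lambda_R|+\tau|\lambda_I|\le\sum_{j,k}G_{jk}r_jr_k(\pm\cos\theta_{jk}\pm\tau\sin\theta_{jk}).$$

Using (3) and averaging the terms $(j,k)$ and $(k,j)$ gives

$$|\lambda_R|+\tau|\lambda_I|\le\sum_{j,k}w_jw_k\max\big(|\cos\theta_{jk}|,\ \tau|\sin\theta_{jk}|\big).\tag{12}$$

Let $M_l=\sum_jw_je^{2il\theta_j}$. The vectors $(r_j)$ and $(r_je^{2i\theta_j})$ are orthonormal, so Bessel's inequality gives $M_0^2+|M_1|^2\le1$.

Suppose that the maximum in (12), as a function of the angle $\theta$, is bounded by a trigonometric polynomial

$$g=\gamma_0+\gamma_1\cos2\theta-\sum_{l\ge2}\gamma_l\cos2l\theta,\qquad\text{all }\gamma_l\ge0,\quad\gamma_1\le\gamma_0.$$

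Since $\sum_{j,k}w_jw_k\cos2l\theta_{jk}=|M_l|^2$, the sum in (12) is then at most $\gamma_0M_0^2+\gamma_1|M_1|^2\le\gamma_0$.

Put $X=\cos2\theta$ and $\psi(X)=\sqrt{(1+X)/2}=|\cos\theta|$. It is enough to find $g$ with $g\ge\psi$ and $g\ge\tau$ on $[-1,1]$. The odd derivatives of $\psi$ are positive, and hence so are its divided differences of odd order.

*Proof of (5).* Take $\gamma_0=\frac{\sqrt2}2$, $\gamma_1=\frac34-\frac{5\sqrt2}{16}$, $\gamma_3=\frac{3\sqrt2}{16}-\frac14$, and the other coefficients zero. These satisfy the sign conditions, and

$$g=\tfrac{\sqrt2}2+\tfrac{\sqrt2}4X-\big(\tfrac{3\sqrt2}4-1\big)X^3.$$

The function $g-\psi$ has a double zero at $0$ and a zero at $1$. In divided-difference notation,

$$g-\psi=X^2(X-1)\,(g-\psi)[0,0,1,X].$$

The third divided difference of $g$ is negative and that of $\psi$ is positive, so $g\ge\psi$.

On $[-1,0]$ we have $g'\ge g'(-1)=3-2\sqrt2>0$, so $g\ge g(-1)=\sqrt2-1$. On $[0,1]$ we have $g\ge\psi\ge1/\sqrt2$. This proves (5).

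*Proof of (4).* Take

$$\gamma_0=\tfrac23,\quad\gamma_1=\tfrac{11}{12}-\tfrac{3\sqrt2}8,\quad\gamma_2=\tfrac{\sqrt2}2-\tfrac23,\quad\gamma_5=\tfrac{29}{36}-\tfrac{9\sqrt2}{16},\quad\gamma_7=\tfrac49-\tfrac{5\sqrt2}{16},$$

and the other coefficients zero. These also satisfy the sign conditions, and

$$g=\tfrac{\sqrt2}2+\tfrac{\sqrt2}4X-\big(\sqrt2-\tfrac43\big)X^2+\big(\tfrac{25\sqrt2}4-\tfrac{79}9\big)X^3+\big(\tfrac{332}9-26\sqrt2\big)X^5-\big(\tfrac{256}9-20\sqrt2\big)X^7.$$

All four bracketed numbers are positive. Substitution gives $g(1)=1$ and $g(-\frac12)=g'(-\frac12)=\frac12$. Thus $g-\psi$ has double zeros at $0$ and $-\frac12$ and a zero at $1$, and

$$g-\psi=X^2\big(X+\tfrac12\big)^2(X-1)\,(g-\psi)\big[0,0,-\tfrac12,-\tfrac12,1,X\big].$$

On these six nodes the divided difference of the monomial of degree 7 is $X^2+\frac34$. That of $g$ is therefore

$$\big(\tfrac{332}9-26\sqrt2\big)-\big(\tfrac{256}9-20\sqrt2\big)\big(X^2+\tfrac34\big)\le\tfrac{140}9-11\sqrt2<0,$$

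because $140^2<2\cdot99^2$. Hence $g\ge\psi$.

On $[-1,0]$ each of $1,-X,X^2,X^4$ is at least $X^6$. So $g'(X)\ge X^6g'(-1)\ge0$, since $g'(-1)=31\sqrt2-\frac{131}3>0$. Thus $g\ge g(-1)=\frac53-\sqrt2$ on $[-1,0]$, and $g\ge\psi\ge1/\sqrt2$ on $[0,1]$. This proves (4).

### B. Inequality (6)

Let $(r_je^{i\theta_j})$ now be a complex unit eigenvector for $\lambda$, and put $w_j=t_jr_j$, so that $\sum w_j\le1$. We have $\lambda=\sum G_{jk}r_jr_ke^{-i\theta_{jk}}$. As in (12),

$$\varepsilon|\lambda_R|+|\lambda_I|\le E:=\sum_{j,k}w_jw_kf(\theta_{jk}),\qquad f(\theta)=\max(\varepsilon|\cos\theta|,|\sin\theta|).$$

It suffices to prove $E\le h=h(\varepsilon)$ for arbitrary angles and nonnegative weights with $\sum w_j=1$.

*Merging.* We first transfer weight between points, as in [13, 11]. Suppose two points with positive weight have $\varepsilon|\cos\theta_{jk}|>|\sin\theta_{jk}|$. Then $f(\theta_{jk})\le f(0)$, so $E$ is convex along a transfer of weight between them. One of the two weights can therefore be made zero without decreasing $E$.

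Repeat this as long as possible and order the remaining angles modulo $\pi$. We are left with $0\le\theta_1<\dots<\theta_n<\pi$, all $w_j>0$, and

$$E=\varepsilon\sum_j|z_j|^2+2\sum_{j<k}\mathrm{Im}(\bar z_jz_k),\qquad z_j=w_je^{i\theta_j}.\tag{13}$$

*Eliminating the angles.* Fix the weights. Let $\mu$ be the maximum of the Hermitian form (13) over all $z\in\mathbb C^n$ with $\sum|z_j|^2/w_j=1$. Then $E\le\mu$. A maximizer satisfies

$$\Big(\frac\mu{w_j}-\varepsilon\Big)z_j=i\Big(\sum_{k<j}z_k-\sum_{k>j}z_k\Big).$$

Put $S_j=\sum_{k\le j}z_k-\sum_{k>j}z_k$ and $\beta_j=\mathrm{arccot}(\mu/w_j-\varepsilon)\in(0,\pi)$. The equation becomes

$$\cot\beta_j\,(S_j-S_{j-1})=i(S_j+S_{j-1}),$$

that is, $S_j=e^{2i\beta_j}S_{j-1}$. We have $S_0\ne0$, since otherwise $z=0$. Also $S_n=-S_0$. Therefore $\sum\beta_j\ge\pi/2$.

Each $\beta_j$ is strictly decreasing in $\mu$. So $\mu\le h$ will follow once we show, for all weights of sum $1$, that

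$$\sum_j\chi(w_j)\le\frac\pi2,\qquad\chi(w)=\mathrm{arccot}\Big(\frac hw-\varepsilon\Big),\quad\chi(0)=0.\tag{14}$$

*Equalizing the weights.* The derivative $\chi'(w)=h/\big(w^2+(h-\varepsilon w)^2\big)$ is a strictly decreasing function of $|w-w_*|$, where $w_*=\varepsilon h/(1+\varepsilon^2)$.

Among the maximizers of $\sum\chi(w_j)$ on the simplex, choose one with the fewest positive coordinates. All positive coordinates have the same value of $\chi'$. If two of them differed, they would be $w_*-\delta$ and $w_*+\delta$. But $\chi(w_*-\delta)+\chi(w_*+\delta)$ does not depend on $\delta$. Increasing $\delta$ to $w_*$ would then give a maximizer with fewer positive coordinates, a contradiction.

So the positive coordinates all equal $1/l$ for some integer $l$. By the definition of $h$ we have $lh-\varepsilon\ge\cot(\pi/2l)$, and hence $l\chi(1/l)\le\pi/2$. This proves (14), and with it (6).

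## Appendix II

Here we prove (9) and (10). Write $x=\lambda_R$, $y=\lambda_I$ and $p=X+iY$. For $u_0<u<A$ we have $X,Y>0$ and $0<k<1$. Put

$$T=\frac YX,\qquad g=\frac{2u}Y=2\sqrt{\frac u\sigma}\le1,\qquad z=\frac{2kT}{1-k+(1+k)T^2}.$$

In $d\lambda/du=(1-K/p^2)\,dp/du$, the first factor is a positive multiple of $1+iz$ and the second is a positive multiple of $i-g$. So, up to a positive factor,

$$\Big(\frac{dx}{du},\frac{dy}{du}\Big)=\big(-(z+g),\ 1-zg\big).\tag{15}$$

### A. Inequality (10)

For $u_1\le u<A$ we have $y\ge x$, that is, $k\le(T-1)/(T+1)$. Since $z$ increases with $k$,

$$z\le\frac{T(T-1)}{T^3+1}\le\frac13.$$

The last step holds because $T^3+1-3T(T-1)=(T-1)^3+2>0$.

By (15), the derivative of $x+2y$ has the sign of $2-2zg-z-g$, which is nonnegative. Thus $x+2y\ge\frac32\kappa'$ on $[u_1,A]$. For $u\ge A$ we get $2y\ge2y(A)\ge\frac32\kappa'$.

### B. Inequality (9)

The function $L=2x+y$ equals $2\kappa$ at $u_0$ and $\frac32\kappa'$ at $u_1$. It suffices to prove $L\ge\frac32\kappa$ at every critical point of $L$ in $(u_0,u_1)$. At such a point (15) gives $2(z+g)=1-zg$, so

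$$g\le\tfrac12-z.$$

Divide $A,u,\sigma,p,\lambda,\kappa$ by the value of $X$ at this point, and divide $K$ by its square. All the relations above are preserved. We now have

$$x=1+k,\quad y=T(1-k)\le1+k,\quad u=\tfrac12gT,\quad A=1+u,\quad\sigma=\frac{T^2}u,\quad K=k(1+T^2).$$

*Case 1: $K\le1$.* Here $\kappa=A+K/A\le1+\frac T4+K$, so

$$L-\tfrac32\kappa\ge\tfrac12+\tfrac58T+k\big(\tfrac12-T-\tfrac32T^2\big).$$

The right side is affine in $k$ and positive at $k=0$. At the largest allowed value $k=1/(1+T^2)$ it equals

$$\frac{5T(T-1)^2+2(T-2)^2}{8(1+T^2)}>0.$$

*Case 2: $K>1$.* Now $1-k<kT^2$, so

$$z>\frac{2k}{(1+2k)T},\qquad u\le\frac T4-\frac k{1+2k}.\tag{16}$$

Also $k>\frac14$, since otherwise $T\le\frac{1+k}{1-k}\le\frac53$ and $K\le\frac{17}{18}$. From (16),

$$L-3A\ge(4k-1)\Big(\frac{1+k}{1+2k}-\frac T4\Big).$$

This is nonnegative if $T\le2$. It is also nonnegative if $k\le\frac12$, because then $T\le3$. Since always $\kappa\le2A$, we are done whenever $L\ge3A$.

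It remains to treat $k>\frac12$, $T>2$ and $B:=L/3<A$. We claim that $m(A-B)\le K$. This implies $K>A^2$ and $u_0\ge A-B$, so that $\kappa=2(A-u_0)\le2B$, as required.

Since $m(A-B)=B^2+T^2-\frac{2T}g(B-1)$, the claim is equivalent to

$$\frac g2\Big(y+\frac{B^2-k}T\Big)\le B-1=\frac{2k-1+y}3.\tag{17}$$

We have $1<B\le1+k$, and (16) gives $g\le\frac12(1-1/T)$. Using $y/T=1-k$ and $(1-1/T)/T\le\frac14$, the left side of (17) is at most

$$\frac{y-(1-k)}4+\frac{1+k+k^2}{16}.$$

Since $y\ge2(1-k)$, the right side of (17) exceeds this by at least

$$\frac{1+3k}{12}-\frac{1+k+k^2}{16}=\frac{1+9k-3k^2}{48}>0.$$

This proves the claim, and with it (9).

## Appendix III

Here we prove the two estimates used in Theorem 4(ii).

### A. Nonreal eigenvalues for excitatory coupling

Let $0\le G_{jk}\le1/N$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $\mathbf G$. Then

$$\sum_ls_l^2=\sum_{j,k}G_{jk}^2\le\frac1N\sum_{j,k}G_{jk}\le s_1.$$

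If $\lambda$ is a nonreal eigenvalue, then $\lambda$, $\bar\lambda$ and the Perron root are three eigenvalues of modulus at least $|\lambda|$. By Weyl's inequality [14], the product of the three largest eigenvalue moduli is at most $s_1s_2s_3$. Hence

$$|\lambda|^3\le s_1\,\frac{s_2^2+s_3^2}2\le\frac{s_1^2(1-s_1)}2\le\frac2{27}<0.42^3.$$

### B. The bound $|\lambda(u)|\ge\kappa/2.1$

First let $K\ge A^2$. For $u\le u_0$ we have $\lambda_R\ge\kappa$, so assume $u\ge u_0$. Put $q=\sqrt K/|p|\le1$ and $X=\mathrm{Re}\,p$. From (8),

$$|\lambda|^2=|p|^2(1-q^2)^2+4q^2X^2.\tag{18}$$

At $u_0$ we have $X=\kappa/2$ and $|p|=\sqrt K$, so $\kappa/2\le\sqrt K$. If $q\le\frac35$, then $|\lambda|\ge|p|(1-q^2)\ge|p|q\ge\kappa/2$.

Now let $q>\frac35$. The identity $(m')^2-4m=\sigma(\sigma-4A)\ge0$ gives $d|p|/du\ge1$, so $X+|p|$ is nondecreasing in $u$. Comparing with $u_0$ and applying the Cauchy–Schwarz inequality to (18),

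$$\frac\kappa2\le X+|p|(1-q)\le|\lambda|\Big(\frac1{4q^2}+\frac1{(1+q)^2}\Big)^{1/2}\le1.05\,|\lambda|.$$

Finally, for $K\le A^2$ we have

$$\frac{\lambda(u)}\kappa=(1-t)\frac pA+t\frac Ap,\qquad t=\frac K{A^2+K}\le\frac12.$$

The squared modulus is a convex function of $t$. Its derivative at $t=\frac12$ is $|A/p|^2-|p/A|^2\le0$. It is therefore smallest at $t=\frac12$, which is the case $K=A^2$ already treated.
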